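# Realizations of elliptic boundary problems on conic manifolds with ergodic or merely continuous coefficients at the tip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coriasco, Schrohe and Seiler determined the minimal and maximal realizations of an elliptic boundary problem on a conic manifold when the coefficients are smooth up to the tip. We extend their theorem to coefficients that have no limit at the tip and are only stationary and ergodic in $\log t$. There is then no conormal symbol. We prove that if the minimal or the maximal realization is Fredholm for one weight with positive probability, then almost surely the descriptions of the domains, the Fredholm property and the relative index formula hold for all weights and all $1<p<\infty$. Lyapunov exponents replace the real parts of the indicial roots. For coefficients that are merely continuous at the tip, we find the sharp logarithmic modulus of continuity for the original theorem.

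## 1. Introduction

### 1.1 Setting and known results

Let $M$ be a smooth manifold with possibly empty boundary, consisting of a compact piece and an end $[0,\infty)_s\times X$. Here $X$ is a compact $n$-manifold with boundary, not necessarily connected. Metrics and bundles are products on the end. We extend $s$ smoothly to $M$ and put $t=e^{-s}$, so the conical tip is $t=0$. The cone Sobolev spaces are $\mathcal H^{k,\gamma}_p=t^{\gamma-(n+1)/2}W^k_p(M)$.

A conic boundary problem has the form
$$A=t^{-\mu}L,\qquad T=(t^{-k}B_k)_{0\le k<\mu}.$$
Here $L$ is a differential operator of order $\mu\ge1$ on a bundle $E$. Each $B_k$ is a differential boundary operator of order $k$ with values in a bundle $F_k$, possibly of rank zero.

We call $P=(L,B)$ **admissible** if:

- its coefficients and all their derivatives in $(s,x)$ are bounded;
- $P$ and all locally uniform limits of its translates to $s=\infty$ are elliptic, satisfy the Shapiro–Lopatinskii condition, and are normal. Normal means that the coefficient of the $k$-th normal derivative in $B_k$ is surjective.

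An estimate such as $P-P'=O(t^\delta)$ refers to the coefficients and each of their derivatives in $(s,x)$.

Let $A_{\min}$ be the closure of $A$ in $\mathcal H_p^{0,\gamma}$, starting from the smooth $u$ that vanish to infinite order at the tip and satisfy $Tu=0$. Let $A_{\max}$ have domain $\{u\in\mathcal H_p^{\mu,\gamma}:Tu=0,\ Au\in\mathcal H_p^{0,\gamma}\}$. Put
$$b=\tfrac{n+1}2-\gamma,\qquad a=b-\mu. \tag{1}$$

For admissible problems with coefficients **smooth in $t$ up to $t=0$**, Coriasco, Schrohe and Seiler [CSS] proved the following for all $\gamma\in\mathbb R$ and $1<p<\infty$.

**(a)** $\mathcal D(A_{\min})=\{u\in\bigcap_{\varepsilon>0}\mathcal H_p^{\mu,\gamma+\mu-\varepsilon}:Tu=0,\ Au\in\mathcal H_p^{0,\gamma}\}$.

**(b)** $\mathcal D(A_{\max})=\mathcal D(A_{\min})\oplus\mathcal E$ for a finite-dimensional space $\mathcal E$ of smooth functions.

**(c)** Both operators are Fredholm, and
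$$\operatorname{ind}A_{\max}-\operatorname{ind}A_{\min}=\dim\mathcal E=\sum_{a<\lambda<b}m(\lambda).$$

**(d)** The adjoints of $A_{\min}$ and $A_{\max}$ are, respectively, the maximal and minimal realizations of the formally adjoint boundary problem.

Here $m(\lambda)$ counts, with multiplicity, the indicial roots of real part $\lambda$. These are the poles of the inverse of the conormal symbol $\widehat P_0(z)=e^{-zs}P_0e^{zs}$, where $P_0$ is $P$ frozen at $t=0$.

The boundaryless case is due to Lesch [Le] and Gil–Mendoza [GM]. Later work [GKM, Kr, SS] refined the description of $\mathcal E$ and studied resolvents, still for coefficients smooth up to the tip. Brüning and Seeley [BS] allow less regular perturbations of a frozen first-order operator.

For coefficients without a limit, there are Fredholm criteria for the *Sobolev realization*
$$A:\{u\in\mathcal H_p^{\mu,\gamma+\mu}:Tu=0\}\longrightarrow\mathcal H_p^{0,\gamma}. \tag{2}$$
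They come from Floquet theory in the periodic case [NP, Ta] and from limit operators in general [VV]. These criteria do not settle the question considered here. In Example 2 below, (2) fails to be Fredholm on an arbitrarily long interval of weights, while (a)–(d) hold for every weight. I know of no previous version of (a)–(c) for ergodic coefficients.

### 1.2 Results

For a section $u$ defined for large $s$, put
$$|u|_j=\|u\|_{H^\mu((j-1,j+1)\times X)},\qquad \lambda(u)=\limsup_{j\to\infty}\frac1j\log|u|_j .$$
Let $\mathcal S$ be the space of germs at $s=\infty$ of smooth solutions of $Pu=0$. Let $\mathcal S_{<c}$ and $\mathcal S_{\le c}$ be the subspaces where $\lambda(u)<c$ and $\lambda(u)\le c$. The **Lyapunov multiplicities** of $P$ are
$$m_P(c)=\dim\mathcal S_{\le c}/\mathcal S_{<c},\qquad c\in\mathbb R.$$

Let $\theta$ be an invertible ergodic measure-preserving transformation of a complete standard probability space $\Omega$. An **ergodic model** is a family $P_\omega$ of problems on $\mathbb R\times X$, admissible uniformly in $\omega$, whose coefficients are measurable in $\omega$ and satisfy
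$$c_\omega(s+1,x)=c_{\theta\omega}(s,x).$$
Any other step length works equally well. This includes constant, periodic, almost periodic and i.i.d.-generated coefficients. A **filling** of $P_\omega$ is an admissible problem on $M$ equal to $P_\omega$ for large $s$.

**Theorem A.** *Let $(P_\omega)$ be an ergodic model satisfying the following hypothesis.*

> **(H)** *There is a weight $\gamma_0$ such that, for $\omega$ in a set of positive measure, $P_\omega$ has a filling for which one of the operators $A_{\min}$, $A_{\max}$, (2) is Fredholm with $\gamma=\gamma_0$ and $p=2$.*

*Then there are a set $\Omega_0$ of full measure and a nonrandom function $m:\mathbb R\to\mathbb N_0$ with locally finite support that have the following property.*

*Let $\omega\in\Omega_0$, and let $P$ be any admissible problem with $P-P_\omega=O(t^\delta)$ for some $\delta>0$. Then $m_P=m$, and (a)–(d) hold for every $\gamma\in\mathbb R$ and every $1<p<\infty$. The space $\mathcal E$ can be chosen independent of $p$, with $Au=0$ near the tip for all $u\in\mathcal E$.*

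No weight is excluded: $a$ and $b$ may be Lyapunov exponents. Hypothesis (H) is necessary for (c), and it can fail (Example 3). It holds when $\Omega$ is a point, which is the case containing [CSS]. It also holds for Laplacians of ergodic conic metrics and for Schrödinger operators with arbitrarily large ergodic inverse-square potentials (Examples 1 and 2).

In [CSS] it is also shown that $A_{\min}$ equals (2) outside a discrete set of weights. Example 2 shows that this supplement to (a) is false for ergodic coefficients.

**Theorem B.** *Let $P$ be admissible with coefficients continuous up to $t=0$. Let $P_0$ be the frozen problem, and let $m$ count its indicial roots. Fix $\gamma\in\mathbb R$ and $1<p<\infty$.*

1. *$A_{\min}$ and $A_{\max}$ are Fredholm, (d) holds, and*
$$\sum_{a<\lambda<b}m(\lambda)\le\operatorname{ind}A_{\max}-\operatorname{ind}A_{\min}\le\sum_{a\le\lambda\le b}m(\lambda).$$
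2. *Let $\nu\ge0$ be the largest pole order of $\widehat P_0^{-1}$ on the lines $\operatorname{Re}z=a$ and $\operatorname{Re}z=b$. If $P-P_0=o(|\log t|^{-\nu})$, then (a)–(d) hold.*
3. *For every $\nu\ge1$, both (a) and the formula in (c) can fail if $o$ is replaced by $O$.*

The main idea for Theorem A is as follows. An elliptic equation does not define an evolution in $s$. However, a single Fredholm estimate makes translation a quasi-compact cocycle on the *graph* of $P_\omega$. The multiplicative ergodic theorem then lets us lower the weights, and duality lets us raise them.

## 2. Preliminaries

Put
$$\mathcal U_p^c=e^{cs}W_p^\mu(M,E),\qquad 
\mathcal F_p^c=e^{cs}\Big(L^p(M,E)\oplus\bigoplus_kB_{pp}^{\mu-k-1/p}(\partial M,F_k)\Big).$$
Their norms are equivalent to weighted $\ell^p$-sums of local norms on unit slabs. Let $\chi_r=\chi(s-r)$, where $\chi$ is smooth, $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Compact supports may meet $\partial M$.

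We use three facts from the local theory of elliptic boundary problems; see [ADN], [G, §§1.4, 1.6], [GK] and [CSS, §§3, 4.1]. Their constants are uniform along the end, because the translates of $P$ and their limits form a compact family of normal elliptic problems. The operators in (L2) are patched together with a translation-invariant partition of unity.

**(L1) Regularity.** If $u\in W^\mu_{q,\mathrm{loc}}$ for some $q>1$ and $Pu\in\mathcal F_{p,\mathrm{loc}}$, then $u\in W^\mu_{p,\mathrm{loc}}$ and
$$\|u\|_{W_p^\mu(Z)}\le C\big(\|Pu\|_{\mathcal F_p(Z')}+\|u\|_{L^1(Z')}\big).$$
Here $Z$ is a unit slab or the compact piece, and $Z'$ is its unit neighbourhood. Solutions of $Pu=0$ are smooth.

**(L2) Right inverse and parametrix.** There are a right inverse $K$ of $B$ and an operator $R$, both bounded from data in $\mathcal F^c_p$ to $\mathcal U^c_p$ for all $c,p$. They preserve smoothness and enlarge supports by a bounded amount. The operator $1-PR$ maps $\mathcal F_p^c$ continuously into $e^{cs}C_b^\infty$.

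**(L3) The adjoint problem.** Let $\widetilde L$ be the formal adjoint of $L$ for the cylindrical measure. There is an admissible problem $\widetilde P=(\widetilde L,\widetilde B)$ such that, for $v,g\in L^{p'}_{\rm loc}$, the following are equivalent:

- $(Lu,v)=(u,g)$ for all $u\in C_c^\infty$ with $Bu=0$;
- $v\in W^\mu_{p',\rm loc}$, $\widetilde Bv=0$ and $\widetilde Lv=g$.

The same holds with $P$ and $\widetilde P$ interchanged.

We construct $\widetilde B$ as in [CSS, §3.5], using orthogonal projections. Its coefficients are then smooth functions of finitely many derivatives of those of $P$. So $P\mapsto\widetilde P$ commutes with translations and preserves measurability and estimates such as $P-P'=O(t^\delta)$.

The target bundles of $\widetilde B$ are subbundles of $E|_{\partial M}$ given by $C_b^\infty$ projections, and may depend on $s$. This makes no difference in Sections 2 and 3. When translating or subtracting adjoint problems, we regard the components of $\widetilde B$ as $E$-valued. A tilde always marks an object associated with $\widetilde P$.

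### Two weights

From now on $a\le b$ are arbitrary real numbers. Let $L_{a,b}$ be the unbounded operator from $e^{bs}L^p$ to $e^{as}L^p$ given by $L$ on
$$D(a,b)=\{u\in\mathcal U_p^b:Bu=0,\ Lu\in e^{as}L^p\}.$$
It is closed by (L1). Let $L^{\min}_{a,b}$, with domain $D^{\min}(a,b)$, be the closure of its restriction to $C_c^\infty\cap\ker B$.

The projection $1-KB$ shows that $C_c^\infty\cap\ker B$ is dense in $\mathcal U_p^c\cap\ker B$ for every $c$. Hence, for the weights (1),
$$A_{\max}=t^{-\mu}L_{a,b},\qquad A_{\min}=t^{-\mu}L_{a,b}^{\min},$$
and (2) is $t^{-\mu}L_{a,a}$. Density and (L3) also give
$$(Lu,v)=(u,\widetilde Lv)\qquad\text{for }u\in\mathcal U^c_p\cap\ker B,\quad v\in\mathcal U_{p'}^{-c}\cap\ker\widetilde B. \tag{3}$$
By (L3), (L1) and reflexivity,
$$(L_{a,b}^{\min})^*=\widetilde L_{-b,-a},\qquad (L_{a,b})^*=\widetilde L^{\min}_{-b,-a}, \tag{4}$$
with exponent $p'$ on the right. The pairing in [CSS] differs from ours by a power of $t$. Thus (4) proves **(d) for every admissible problem**.

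We will repeatedly use the following immediate consequence of the definitions.

**(M)** If $L_{a,b}$ has range of finite codimension, so does $L_{a',b'}$ for $a'\le a$ and $b'\ge b$. The kernel of $L_{a,b}$ does not depend on $a$ and increases with $b$.

Recall also that a closed operator whose range has finite codimension has closed range.

**Lemma 1.** *Let $\mathcal G(a,b)=\{u\in\mathcal U_p^b:Pu\in\mathcal F_p^a\}$, with the graph norm. The following are equivalent.*

1. *$L_{a,b}$ is Fredholm.*
2. *$P:\mathcal G(a,b)\to\mathcal F_p^a$ is Fredholm.*
3. *There are $r$ and $C$ such that:*
   - **(F1)** *$\|u\|_{\mathcal U^b_p}\le C\|Pu\|_{\mathcal F^a_p}$ for all $u\in\mathcal G(a,b)$ supported in $s\ge r$;*
   - **(F2)** *for each $f\in\mathcal F_p^a$ there is $u\in\mathcal U_p^b$ with $Pu=f$ on $s>r$.*

*In particular, the Fredholm property depends only on the coefficients for large $s$.*

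*Proof.* By (L2), $B$ maps $\mathcal G(a,b)$ onto the boundary part of $\mathcal F_p^a$, with kernel $D(a,b)$. So the operators in 1 and 2 have isomorphic kernels and cokernels.

Assume 2. If (F1) fails for all $r$ and $C$, there are $u_j$ of norm one, supported in $s\ge j$, with $Pu_j\to0$. Since $P$ is Fredholm, a subsequence converges. Its limit must vanish, a contradiction. Next, compactly supported data are dense in $\mathcal F_p^a$, so the range of $P$ has a finite-dimensional complement consisting of such data. This gives (F2).

Assume 3. Apply (F1) to $\chi_ru$ and (L1) on the remaining compact part. Commutators with $\chi_r$ have lower order, so
$$\|u\|_{\mathcal U_p^b}\le C\big(\|Pu\|_{\mathcal F_p^a}+\|u\|_{W_p^{\mu-1}(s<r+4)}\big).$$
By Rellich's theorem, $P$ has finite-dimensional kernel and closed range.

Let $\pi:\mathcal F^a_p\to\mathcal F_p^a/\operatorname{ran}P$ be the quotient map. By (F2), its restriction to data supported in $s\le r$ is onto. This restriction equals $\pi(1-PR)$, which is compact on such data by (L2). Hence the quotient is finite-dimensional. ∎

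**Lemma 2.** *If $L_{a,b}$ and $L_{a-1,a}$ are Fredholm, so are $L^{\min}_{a,b}$ and $\widetilde L_{-b,-a}$.*

*Proof.* The operator $L_{a,b}^{\min}$ is the restriction of a Fredholm operator to a closed subspace. So it has finite-dimensional kernel and closed range. By (4), the annihilator of its range is $\ker\widetilde L_{-b,-a}$. By (3) with $c=a$, this kernel annihilates the range of $L_{a-1,a}$, so it is finite-dimensional. Thus $L^{\min}_{a,b}$ is Fredholm, and so is its adjoint. ∎

## 3. Regular problems

Call an admissible $P$ **regular** if $L_{a,b}$ is Fredholm for $p=2$ and all $a<b$. Nothing is required for $a=b$.

Let $\mathcal S_p^c$ be the space of solution germs that lie in $\mathcal U_p^c$. By (L1), these are the $u\in\mathcal S$ with $(e^{-cj}|u|_j)_j\in\ell^p$. Therefore $\mathcal S_{<c}\subset\mathcal S_p^c\subset\mathcal S_{\le c}$. Define the **threshold defect**
$$d_p(c)=\dim\mathcal S_p^c/\mathcal S_{<c}\le m_P(c).$$
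Put $D^0(a)=\bigcap_{c>a}D(a,c)$. For the weights (1), this is the right-hand side of (a).

**Proposition 3.** *Let $P$ be regular, $a<b$ and $1<p<\infty$.*

1. *$L_{a,b}$ and $L_{a,b}^{\min}$ are Fredholm, and $\widetilde P$ is regular.*
2. *The function $m_P$ is finite with locally finite support. Moreover $D(a,b)=D^0(a)\oplus\mathcal E$, where $\mathcal E$ consists of smooth functions, and taking germs identifies $\mathcal E$ with a complement of $\mathcal S_{\le a}$ in $\mathcal S_p^b$.*
3. *$D^{\min}(a,b)$ is a subspace of $D^0(a)$ of codimension $\widetilde d_{p'}(-a)$.*

*Consequently*
$$\operatorname{ind}L_{a,b}-\operatorname{ind}L^{\min}_{a,b}=\sum_{a<\lambda<b}m_P(\lambda)+d_p(b)+\widetilde d_{p'}(-a), \tag{5}$$
*and $m_{\widetilde P}(-\lambda)=m_P(\lambda)$.*

*Proof.* **Part 1.** By (L1), the kernel of $L_{a,b}$ lies in $\mathcal U_2^{b+1}$, so it is finite-dimensional.

Choose $a<a'<b'<b$. For $f\in\mathcal F_p^a$, the remainder $g=f-PRf$ lies in $\mathcal F_p^a\cap\mathcal F_2^{a'}$. By regularity and Lemma 1, for $f$ in a subspace of finite codimension we have $g=Pw$ with $w\in\mathcal U_2^{b'}$. Then $w\in\mathcal U_p^b$ by (L1), and $f=P(Rf+w)$. So $L_{a,b}$ is Fredholm for every $p$. Lemma 2 gives the other assertions.

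**Part 2.** We claim that
$$\mathcal S_p^b/\mathcal S_p^c\cong D(a,b)/D(a,c)\qquad(a<c\le b). \tag{6}$$
Send $w\in\mathcal S_p^b$ to $(1-KB)\chi_rw$, with $r$ large. This smooth function belongs to $D(a,b)$ and has germ $w$. Changing $r$ changes it by a compactly supported function. So the induced map in (6) is well defined and injective.

If $u\in D(a,b)$, then (F2) for $(a,c)$ gives $u'\in\mathcal U_p^c$ with $Pu'=Pu$ for large $s$. The germ of $u-u'$ is a preimage of the class of $u$. This proves (6).

The right side of (6) is finite-dimensional, since $L_{a,c}\subset L_{a,b}$ are both Fredholm. As $a<c<b$ are arbitrary, $m_P$ has finite sum over every bounded interval. For $c>a$ close to $a$ we therefore have $\mathcal S_p^c=\mathcal S_{\le a}$. By (6), $D(a,c)$ is independent of such $c$ and equals $D^0(a)$. Now (6) gives the decomposition.

**Part 3.** For $a<c<b$, the Banach space $D(a,c)$ embeds continuously in $D(a,b)$ with finite codimension. Hence it is closed there, and the two norms are equivalent on it. It follows that
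$$D^{\min}(a,b)=D^{\min}(a,c)\subset D^0(a). \tag{7}$$
The same holds for $\widetilde P$.

Choose $a<a'<c<b$, with $c$ so close to $a$ that $D(a,c)=D^0(a)$ and $\widetilde{\mathcal S}_{p'}^{-a'}=\widetilde{\mathcal S}_{<-a}$. Every $u\in D(a,c)$ then lies in $\mathcal U_p^{a'}$. By (3), every $v\in\widetilde D(-c,-a')$ lies in the domain of $(L_{a,c})^*$, which is $\widetilde D^{\min}(-c,-a)$. The reverse inclusion follows from (7) for $\widetilde P$. Hence
$$\widetilde D^{\min}(-c,-a)=\widetilde D(-c,-a').$$

By (4), the pairs $L^{\min}_{a,c}\subset L_{a,c}$ and $\widetilde L^{\min}_{-c,-a}\subset\widetilde L_{-c,-a}$ have the same relative index. Using (6) for $\widetilde P$, we get
$$\dim\frac{D^0(a)}{D^{\min}(a,b)}=\dim\frac{\widetilde D(-c,-a)}{\widetilde D(-c,-a')}=\dim\frac{\widetilde{\mathcal S}^{-a}_{p'}}{\widetilde{\mathcal S}_{<-a}}=\widetilde d_{p'}(-a).$$

Formula (5) follows from Parts 2 and 3. Finally, apply (5) to $P$ on a short interval $(a,b)$ around $\lambda$, and to $\widetilde P$ on $(-b,-a)$. The left sides agree by (4), and the right sides are $m_P(\lambda)$ and $m_{\widetilde P}(-\lambda)$. ∎

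Thus (a)–(c) hold, with $m=m_P$, whenever $P$ is regular and the two threshold defects in (5) vanish.

## 4. The translation cocycle

We use the following form of the multiplicative ergodic theorem. It goes back to Oseledets, Ruelle and Thieullen; for strongly measurable, noninjective cocycles see González-Tokman and Quas [GQ].

**Multiplicative ergodic theorem.** *Let $\Phi_\omega$ be a strongly measurable family of operators on a separable Hilbert space $H$, with $\log\|\Phi_\omega\|$ integrable. Put*
$$\Phi_\omega^j=\Phi_{\theta^{j-1}\omega}\cdots\Phi_\omega,\qquad\kappa_\omega(h)=\limsup_{j\to\infty}\tfrac1j\log\|\Phi^j_\omega h\|.$$
*Suppose that $\liminf_j j^{-1}\log\|\Phi_\omega^j\|_{\rm ess}\le a$ almost surely. Then there is a nonrandom countable set $\Lambda$ such that, almost surely:*

- *every value $\kappa_\omega(h)>a$ belongs to $\Lambda$;*
- *for every $c>a$, the space $H_\omega(c)=\{h:\kappa_\omega(h)<c\}$ is closed and has finite, nonrandom codimension.*

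The hypothesis on essential norms implies that the index of compactness in [GQ] is at most $a$.

In this section $p=2$, and a subscript $+$ denotes spaces of restrictions to $(0,\infty)\times X$. The next lemma applies to an ergodic model and equally to its adjoint family.

**Lemma 4.** *Let $a<b$, and suppose that $P_\omega$ satisfies (F1) for $(a,b)$ almost surely. Put*
$$Y_\omega=\{u\in\mathcal U_+^b:P_\omega u\in\mathcal F_+^a\},\qquad Y_\omega(c)=\{u\in Y_\omega:\lambda(u)<c\}.$$
*Then almost surely the following hold for all $c\in(a,b)$.*

1. *$Y_\omega(c)$ has finite, nonrandom codimension in $Y_\omega$.*
2. *If $u\in Y_\omega$ and $(e^{-cj}|u|_j)_{j\ge1}\in\ell^q$ for some $q<\infty$, then $\lambda(u)<c$.*

*Proof.* **The cocycle.** Let $H=\mathcal U_+^b\oplus\mathcal F^a_+$. Define the bounded operator
$$G_\omega:H\to\mathcal F_+^b,\qquad G_\omega(u,f)=P_\omega u-f.$$
Its kernel $\Gamma_\omega$ is the graph of $P_\omega$ on $Y_\omega$. Both $G_\omega$ and $G_\omega^*$ are weakly measurable, hence strongly measurable by separability. So the orthogonal projection onto $\Gamma_\omega$,
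$$\Pi_\omega=\operatorname*{s-lim}_{k\to\infty}\exp(-kG_\omega^*G_\omega),$$
is strongly measurable.

Let $(\tau h)(s)=h(s+1)$. This operator has norm at most $e^b$ on $\mathcal U_+^b$ and at most $e^a$ on $\mathcal F_+^a$. Stationarity gives $\tau\Gamma_\omega\subset\Gamma_{\theta\omega}$. Hence $\Phi_\omega=\tau\Pi_\omega$ satisfies
$$\Phi_\omega^j=\tau^j\Pi_\omega\qquad(j\ge1).$$
The norms $\|\Phi_\omega\|$ are bounded above. They are also bounded away from zero, as one sees by testing on $(u,P_\omega u)$ for a fixed nonzero $u\in C_c^\infty((1,2)\times X)$.

**Quasi-compactness.** For positive integers $N$ and $C$, let $\Omega_{N,C}$ be the set of $\omega$ such that
$$\|\tau^Nh\|\le C\big(\|f\|_{\mathcal F_+^a}+\|u\|_{H^{\mu-1}((0,N)\times X)}\big)\quad\text{for all }h=(u,f)\in\Gamma_\omega. \tag{8}$$
This set is measurable, since it suffices to test (8) on $\Pi_\omega h_i$ for a dense sequence $(h_i)$ in $H$. Applying (F1) to $\chi_ru$ shows that almost every $\omega$ lies in some $\Omega_{N,C}$. Fix one of these sets that has positive measure.

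By ergodicity, almost surely $\theta^j\omega\in\Omega_{N,C}$ for infinitely many $j$. For such $j$, write $\Pi_\omega h=(u,f)$ and apply (8) to $\tau^j(u,f)$:
$$\|\Phi_\omega^{j+N}h\|\le Ce^{aj}\|h\|+C\|u\|_{H^{\mu-1}((j,j+N)\times X)}.$$
The last term is the norm of a compact operator applied to $h$. Therefore $\|\Phi_\omega^{j+N}\|_{\rm ess}\le Ce^{aj}$, and the multiplicative ergodic theorem applies.

**Proof of 1.** For $h=(u,f)\in\Gamma_\omega$,
$$C^{-1}|u|_{j+1}\le\|\tau^jh\|\le C\sum_{k\ge1}e^{-bk}|u|_{j+k}+e^{aj}\|f\|. \tag{9}$$
So, for $a<c<b$, we have $\kappa_\omega(h)<c$ if and only if $\lambda(u)<c$. Also $\Gamma_\omega^\perp\subset H_\omega(c)$. Hence the codimension of $Y_\omega(c)$ in $Y_\omega$ equals that of $H_\omega(c)$ in $H$.

**Proof of 2.** We adapt Datko's argument that summability implies exponential decay [Da]. We may take $q$ to be a positive integer. Define
$$Q_\omega(h)=\sum_{j\ge0}e^{-cqj}\|\Phi_\omega^jh\|^q,\qquad W_\omega=\{h\in H:Q_\omega(h)<\infty\}.$$
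By (9) and Young's inequality, the hypothesis of 2 gives $(u,P_\omega u)\in W_\omega$. So it suffices to show that $W_\omega\subset H_\omega(c)$.

Clearly $\kappa_\omega\le c$ on $W_\omega$, which settles the case $c\notin\Lambda$. Only countably many pairs $(c,q)$ remain, so we may fix one.

The linear space $W_\omega$ contains the closed, finite-codimensional space $H_\omega(c)$. Hence it is closed. By the uniform boundedness principle,
$$k(\omega)=2+\sup\{Q_\omega(h):h\in W_\omega,\ \|h\|\le1\}<\infty$$
almost surely. The set $\{k>\rho\}$ is the projection to $\Omega$ of the measurable set
$$\{(\omega,h):\|h\|\le1,\ \rho-2<Q_\omega(h)<\infty\}.$$
So $k$ is measurable, by the measurable projection theorem.

For $h\in W_\omega$,
$$Q_{\theta\omega}(e^{-c}\Phi_\omega h)=Q_\omega(h)-\|h\|^q\le\Big(1-\frac1{k(\omega)}\Big)Q_\omega(h).$$
Iterating gives
$$e^{-cqj}\|\Phi_\omega^jh\|^q\le Q_\omega(h)\exp\Big(-\sum_{i=0}^{j-1}\frac1{k(\theta^i\omega)}\Big).$$
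By Birkhoff's theorem, almost surely $\kappa_\omega(h)\le c-q^{-1}\mathbb E(1/k)<c$ for all $h\in W_\omega$. ∎

## 5. Proof of Theorem A

Let $p=2$ in Steps 1–3. The existence of a filling is a $\theta$-invariant property of $\omega$: pull back by a diffeomorphism of $M$ that is a unit translation for large $s$. So by (H) and ergodicity, fillings exist almost surely.

Call a pair $a\le b$ **good** for the family $(P_\omega)$ if (F1) and (F2) hold almost surely. By Lemma 1, this means that almost surely $L_{a,b}$ is Fredholm for every filling. The validity of (F1) and (F2) for some $r,C$ is also $\theta$-invariant, so positive probability suffices.

By (H) and (4), either $(P_\omega)$ or $(\widetilde P_\omega)$ has a good pair. Steps 1 and 2 are symmetric in the two families, so we may assume that $(P_\omega)$ has one.

**Step 1: lowering the weights.** We show:

> If $(a_0,b_0)$ is good for one family, $a\le a_0$ and $a<b\le b_0$, then $(a,b)$ is good for that family and $(-b,-a)$ is good for the other.

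By (M), the pair $(a,b_0)$ is good. Suppose $b<b_0$. Lemma 4(1), applied to $(a,b_0)$ with $c=b$, shows that almost surely the elements of $D(a,b_0)$ with $\lambda(u)<b$ form a subspace of finite codimension. They lie in $D(a,b)$. So $L_{a,b}$ is the restriction of a Fredholm operator to a subspace of finite codimension, and $(a,b)$ is good.

The same argument shows that $(a-1,a)$ is good. Lemma 2 now gives the assertion about the other family.

**Step 2: reaching all weights.** By Step 1 we may assume that $a_0<b_0$ and that $(-b_0,-a_0)$ is good for $(\widetilde P_\omega)$. Let $N\ge b_0$ be an integer. Apply Step 1 to this good pair of the adjoint family, with target pair $(-N-1,-N)$. It shows that $(N,N+1)$ is good for $(P_\omega)$.

Since $N$ is arbitrarily large, another application of Step 1 shows that every pair $a<b$ is good for both families. Intersect the corresponding sets of full measure over all rational pairs. By (M), on this intersection every filling and its adjoint are regular.

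Let $\Omega_0$ be the subset on which, in addition, fillings exist and the conclusions of Lemma 4 hold for both families and all rational pairs. It has full measure.

**Step 3: the perturbation.** Let $\omega\in\Omega_0$ and $P-P_\omega=O(e^{-\delta s})$. For large $r$, the problem $P'=P+\chi_r(P_\omega-P)$ is a filling, so it is regular.

Let $0<b-a<\delta$. The norm of
$$\chi_{r'}(P-P'):\mathcal U_2^b\to\mathcal F_2^a$$
tends to zero as $r'\to\infty$. For large $r'$, the admissible problem $P'+\chi_{r'}(P-P')$ therefore has the same space $\mathcal G(a,b)$ as $P'$ and is Fredholm on it. It equals $P$ for large $s$. By Lemma 1, the operator $L_{a,b}$ of $P$ is Fredholm. By (M), $P$ is regular.

**Step 4: the multiplicities.** Let $u$ be a solution germ of $P$ with $\lambda(u)\le c$. Then $P_\omega u\in\mathcal F_2^{c-\delta/2}$ for large $s$. By (F2), there is a solution germ $u'$ of $P_\omega$ with $\lambda(u-u')<c$. The same holds with $P$ and $P_\omega$ interchanged. The relation $\lambda(u-u')<c$ thus identifies the two quotients $\mathcal S_{\le c}/\mathcal S_{<c}$, and $m_P=m_{P_\omega}$.

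Now take rational $a<b$ and real numbers $a<c<c'<b$. Cutting off solution germs of $P_\omega$ gives an injective map
$$\mathcal S_{<c'}/\mathcal S_{<c}\longrightarrow Y_\omega(c')/Y_\omega(c).$$
It is onto by (F2) for the pair $(a,(a+c)/2)$, as in the proof of (6). By Lemma 4(1), the number $\sum_{c\le\lambda<c'}m_{P_\omega}(\lambda)$ does not depend on $\omega\in\Omega_0$. Hence $m=m_{P_\omega}$ is nonrandom.

**Step 5: the threshold defects vanish.** Let $c\in\mathbb R$ and $1<p<\infty$, and let $u\in\mathcal S_p^c$ be a solution germ of $P$. Choose rationals with $c-\delta<a<c<b$. For large $s$ we have $P_\omega u=(P_\omega-P)u$, so a cut-off of $u$ belongs to $Y_\omega$. Since $(e^{-cj}|u|_j)\in\ell^p$, Lemma 4(2) gives $\lambda(u)<c$. Thus $d_p(c)=0$.

The same argument applies to $\widetilde P$, because $\widetilde P-\widetilde P_\omega=O(e^{-\delta s})$.

Proposition 3 now gives (a)–(c) for all $\gamma$ and $p$. The space $\mathcal E$ is built from a complement of $\mathcal S_{\le a}$ in $\mathcal S_{<b}$, with $a,b$ as in (1), so it does not depend on $p$. Assertion (d) is (4). ∎

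## 6. Proof of Theorem B

By interpolation, all derivatives of the coefficients of $P-P_0$ tend to zero as $s\to\infty$. Call $c$ noncritical if no indicial root has real part $c$. The critical numbers form a discrete set. We use the following classical results for $p=2$; see [Ko] and [NP, Chapters 3–4].

**(K1)** For noncritical $c$, the map $P_0:\mathcal U^c\to\mathcal F^c$ is invertible on $\mathbb R\times X$. For compactly supported $f$, the inverses at two noncritical weights differ by the sum of the residues of $e^{zs}\widehat P_0(z)^{-1}\widehat f(z)$ between the two lines.

**(K2)** For a filling of $P_0$, the operator $L_{c,c}$ is Fredholm at noncritical $c$. Its index increases by $m(\lambda)$ as $c$ increases through $\lambda$.

### Part 1

Let $c$ be noncritical. For large $r$, the operator $P_0+\chi_r(P-P_0)$ is invertible on the cylinder by a Neumann series. By Lemma 1, the operator $L_{c,c}$ of $P$ is Fredholm. The same holds along the homotopy $P+\sigma\chi_r(P_0-P)$, $0\le\sigma\le1$, so (K2) holds for $P$. By (M), $P$ is regular.

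For $a<c$, the operators $L_{a,c}$ and $L_{c,c}$ have the same kernel. Their cokernels are isomorphic because $e^{as}L^2$ is dense in $e^{cs}L^2$. So they have the same index, and (6) and (K2) give $m_P=m$. Part 1 now follows from Proposition 3, since $d_p(b)\le m(b)$ and $\widetilde d_{p'}(-a)\le m(a)$.

### Part 2

We prove the following claim by a majorant argument of the kind developed by Kozlov and Maz'ya [KM].

> If the poles on $\operatorname{Re}z=c$ have order at most $\nu$, and $P-P_0=o(s^{-\nu})$, then $d_p(c)=0$.

This is trivial if the line contains no poles. Otherwise $\nu\ge1$, and we conjugate by $e^{cs}$ to make $c=0$. Choose $\eta>0$ such that there are no poles with $0<|\operatorname{Re}z|\le\eta$. Let $G_\pm$ be the inverses of $P_0$ at the weights $\pm\eta$.

Let $\mathcal N$ be the finite-dimensional span of the solutions of $P_0w=0$ of the form $e^{zs}\sum_{l<\nu}s^lw_l(x)$ with $\operatorname{Re}z=0$. Translation acts on $\mathcal N$ with eigenvalues of modulus one. So no nonzero $w\in\mathcal N$ has $|w|_j\to0$.

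Represent a germ in $\mathcal S_p^0$ by a smooth $u$ on the cylinder supported in $s\ge2$. Put $y_j=|u|_j$, so that $y\in\ell^p$. Let $\psi(s-k)$, $k\in\mathbb Z$, be a partition of unity with $\psi\in C_c^\infty(-1,1)$. Put
$$f_k=\psi(s-k)P_0u,\qquad\varphi_k=\|f_k\|_{\mathcal F_2^0}.$$
For large $k$ we have $\varphi_k\le\varepsilon_kk^{-\nu}y_k$ with $\varepsilon_k\to0$. Hölder's inequality gives $\sum_k k^{\nu-1}\varphi_k<\infty$.

By (K1) and translation invariance, $w_k=G_+f_k-G_-f_k$ lies in $\mathcal N$, and
$$|G_\pm f_k|_j\le Ce^{\pm\eta(j-k)}\varphi_k,\qquad|w_k|_j\le C(1+|j-k|)^{\nu-1}\varphi_k.$$
Hence $w=\sum_kw_k$ converges in $\mathcal N$. Since $u\in\mathcal U_2^\eta$, we have $u=\sum_kG_+f_k$, and so $u-w=\sum_kG_-f_k$. Writing $G_-f_k=G_+f_k-w_k$ for $k>j$, we obtain
$$|u-w|_j\le C\sum_{k\le j}e^{-\eta(j-k)}\varphi_k+C\sum_{k>j}k^{\nu-1}\varphi_k\qquad(j\ge1). \tag{10}$$
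The right side tends to zero, and so does $|u|_j$. Therefore $w=0$.

Given $\varepsilon>0$, inequality (10) now yields $J$ such that, for $j\ge J$,
$$y_j\le C_Je^{-\eta j}+\varepsilon(\mathcal Ky)_j,\qquad(\mathcal Ky)_j=\sum_{J\le k\le j}e^{-\eta(j-k)}y_k+\sum_{k>j}\frac{y_k}k.$$
The positive operator $\mathcal K$ is bounded on $\ell^p$, by Young's inequality and the dual Hardy inequality. It is also bounded on $e^{-\eta j/2}\ell^\infty$. Both bounds are independent of $J$.

Choose $\varepsilon$ so that $\varepsilon\mathcal K$ has norm at most $1/2$ on both spaces, and iterate the inequality. The remainder $(\varepsilon\mathcal K)^ly$ tends to zero in $\ell^p$, and the series converges in $e^{-\eta j/2}\ell^\infty$. Hence $y_j=O(e^{-\eta j/2})$, which proves the claim.

The claim gives $d_p(b)=0$. To apply it to $\widetilde P$, write $\widehat P_0^{-1}=(r_0\ \ k_0)$. By normality, $\widehat B_0(z)$ has a polynomial right inverse $\widehat K(z)$, and
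$$k_0=(1-r_0\widehat L_0)\widehat K.$$
So $\widehat P_0^{-1}$ and $r_0$ have the same pole orders. For the adjoint problem, $\widetilde r_0(z)=r_0(-\bar z)^*$; see [CSS, §6]. The claim therefore gives $\widetilde d_{p'}(-a)=0$, and Proposition 3 completes Part 2.

### Part 3

Let $M=\mathbb R\times[0,\pi]$, a manifold with two ends. Take
$$L_0=(\partial_s^2+\partial_s+\partial_x^2)^\nu,\qquad Bu=(\partial_xu,\partial_x^3u,\dots,\partial_x^{2\nu-1}u)|_{\partial M}.$$
This problem is normal, and even reflection verifies the Shapiro–Lopatinskii condition. On $\cos kx$, the conormal symbols at the two ends act by $(z^2\pm z-k^2)^\nu$. So every pole has order $\nu$, and $z=0$ is a pole.

Let $V(s)$ be smooth, zero for $s\le0$, and equal to $s\,L_0(1/s)$ for $s\ge1$. Then $V=O(s^{-\nu})$ with all derivatives. The problem $P=(L_0-V,B)$ has the solution germ $1/s$ at $s=+\infty$. This germ lies in $\mathcal S_p^0$ and has exponent zero. So $d_p(0)\ge1$ for every $1<p<\infty$.

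By (5), the formula in (c) fails for $P$ when $b=0$. By Proposition 3(3), assertion (a) fails for $\widetilde P$ when $a=0$. ∎

## 7. Examples

Suppose that, for some $\beta$, the operator $L_\omega:\mathcal U^\beta_2\cap\ker B_\omega\to e^{\beta s}L^2$ is invertible on the full cylinder. Then (F1) and (F2) hold for $(\beta,\beta)$, so (H) holds as soon as fillings exist. We use this in the first two examples.

**Example 1: ergodic conic metrics.** Let $h_\omega$ be a stationary ergodic family of metrics on $\mathbb R\times X$, uniformly equivalent to the product metric and with uniformly bounded derivatives. Let $g$ be a metric on $M$ equal to $t^2h_\omega$ near the tip. There $\Delta_g=t^{-2}L_\omega$, where
$$L_\omega u=e^{2\beta s}\operatorname{div}_{h_\omega}\big(e^{-2\beta s}\nabla_{h_\omega}u\big),\qquad\beta=\tfrac{n-1}2.$$
With Dirichlet or Neumann conditions, $L_\omega$ is self-adjoint in $L^2(e^{-2\beta s}dv_{h_\omega})$ on the domain $\mathcal U_2^\beta\cap\ker B_\omega$, by (L1) and (L3). For $n\ge2$, Hardy's inequality
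$$\beta^2\int|u|^2e^{-2\beta s}\,ds\le\int|\partial_su|^2e^{-2\beta s}\,ds$$
shows that $-L_\omega$ has a positive lower bound, so it is invertible. For $n=1$ and Dirichlet conditions, Poincaré's inequality does the same if every component of $X$ has boundary.

So Theorem A applies to $\Delta_g$. The metric need not converge to, or be a small perturbation of, an exact cone.

**Example 2: ergodic inverse-square potentials.** Let $n\ge1$, and let $A=-\Delta+t^{-2}V_\omega$ on the punctured unit ball of $\mathbb R^{n+1}$, with Dirichlet conditions on the outer sphere. Here $V_\omega$ is any complex stationary ergodic potential, bounded in $C_b^\infty(\mathbb R\times S^n)$. Then
$$L_\omega=-\big(\partial_s^2-(n-1)\partial_s+\Delta_{S^n}\big)+V_\omega.$$
On spherical harmonics of degree $k$, the free part has symbol $-(z+k)(z-k-n+1)$. For a positive integer $N$, its modulus on the line $\operatorname{Re}z=-N-\frac12$ is at least $N/2$. So $L_\omega$ is invertible at that weight once $N>2\sup|V_\omega|$. Theorem A applies with no restriction on the size of the potential.

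In particular, take $V_\omega=\sum_k\xi_k\psi(s-k)$. Here $\psi\ge0$ generates a partition of unity, and the $\xi_k$ are independent and uniform on $[-v,v]$. Almost surely, $V_\omega$ is arbitrarily close to each constant in $[-v,v]$ on arbitrarily long intervals, arbitrarily far out. Slowly varying cut-offs of $e^{\beta s}$ on these intervals violate (F1) for $(\beta,\beta)$ whenever
$$|\beta^2-(n-1)\beta|\le v.$$
For large $v$, this covers any prescribed bounded interval of weights. On that interval, (2) is not Fredholm and hence differs from $A_{\min}$. Nevertheless (a)–(d) hold at every weight.

**Example 3: (H) cannot be omitted.** Pliś [Pl] constructed an elliptic operator $\sum c_\alpha(y)\partial^\alpha$ with smooth coefficients on $\mathbb R^3$ that has a nonzero compactly supported solution. Rescale so that the support lies in $|y|<1/4$. Let $\Psi:\mathbb R^3\to\mathbb R^3$ be smooth, $\mathbb Z^3$-periodic, and equal to the identity on that ball.

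Then $\sum c_\alpha(\Psi(y))\partial^\alpha$ is an admissible periodic operator on $M=\mathbb R\times\mathbb T^2$. The translates of Pliś's solution show that $A_{\min}$ has infinite-dimensional kernel for every weight.
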